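\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\teich}{{\mathcal T}}
\newcommand{\mf}{\mathcal{MF}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ext}{EL}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The convergent horocycles in the horofunction compactification]{The convergent horocycles in the horofunction compactification of the Teichm\"uller metric}
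\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a horocycle in Teichm\"uller space converges in the horofunction (or Gardiner--Masur) compactification if and only if the measured foliation directing it is indecomposable. This settles the horocycle part of a conjecture of Fortier Bourque. The main step is to show that along a horocycle directed by two or more disjoint curves, some weighted sum of these curves has non-constant extremal length.
\end{abstract}

\maketitle

\section{Introduction}

Gardiner and Masur \cite{GM} compactified Teichm\"uller space by recording the extremal lengths of all simple closed curves up to scale, and Liu and Su \cite{LiuSu} identified the result with the horofunction compactification of the Teichm\"uller metric. Every Teichm\"uller ray therefore has a limit there, which was computed by Walsh \cite{Walsh}.

The situation is different for the horocycle $t\mapsto h_t\,q$ generated by a quadratic differential $q$, where
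\[
h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\]
We say that this path is \emph{directed} by the horizontal foliation $F$ of $q$. Alberge \cite{Alberge} and Jiang and Su \cite{JiangSu} proved that it converges if $F$ is uniquely ergodic, and Alberge also treated simple closed curves. In the other direction, Fortier Bourque \cite[Theorem 1.1]{FB} found a divergent horocycle in each Teichm\"uller space of complex dimension at least two. His examples are lifts of one symmetric differential with two cylinders on the five-times-punctured sphere. The boundary points he constructed were later used to show that Busemann points are not dense \cite{Azemar}, and indeed nowhere dense \cite{AFB}, in the horoboundary.

In \cite[Section 6]{FB}, Fortier Bourque conjectured that a horocycle diverges unless $F$ is indecomposable, that is, unless $F$ is a weighted simple closed curve or a single minimal component with an ergodic transverse measure. We prove this conjecture.

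\begin{thm}\label{thm:main}
Let $q$ be a non-zero quadratic differential with horizontal foliation $F$. If $F$ is indecomposable, then the horocycle generated by $q$ converges in the horofunction compactification of the Teichm\"uller metric as $t\to\pm\infty$. If $F$ is decomposable, then it converges neither as $t\to+\infty$ nor as $t\to-\infty$.
\end{thm}

The new part is the second assertion. The first one is implicit in \cite{Azemar}, and we include its short proof for completeness. Since weighted multicurves with two components are dense among measured foliations whenever they exist, we obtain the following strengthening of \cite[Theorem 1.1]{FB}.

\begin{cor}
Whether a horocycle converges depends only on the foliation directing it. At every point of a Teichm\"uller space of complex dimension at least two, a dense set of quadratic differentials generate divergent horocycles.
\end{cor}

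As in \cite{FB}, divergence comes from an extremal length which oscillates along the horocycle.

\begin{thm}\label{thm:oscillate}
Let $q$ be a Jenkins--Strebel differential with at least two cylinders. Then some positively weighted sum of their core curves has non-constant extremal length along the horocycle generated by $q$.
\end{thm}

The proof of the corresponding statement for one example in \cite[Lemma 4.2]{FB} relies on a reflection symmetry, which is not available in general. We instead take weights close to the heights of the cylinders. If the extremal lengths were constant, then the period matrix $\Pi(\tau)$ along the Teichm\"uller disk would satisfy a polynomial equation whose coefficients are holomorphic across the boundary of the disk. A recurrence theorem of Chaika and Eskin \cite{CE} says that the disk reappears when we zoom in near a typical boundary point, and we use this to rule out the equation. This occupies Sections \ref{sec:variation} and \ref{sec:periods}. Before that, in Section \ref{sec:reduction}, we reduce the case of an arbitrary decomposable foliation to that of a multicurve, using results of Smillie and Weiss \cite{SW} and of Vorobets \cite{Vorobets}.

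\section{Definitions}\label{sec:defs}

This section fixes notation and states the results that we quote. Throughout, $S$ is a surface of finite type and negative Euler characteristic whose Teichm\"uller space $\teich(S)$ is not a point, and $d$ is the Teichm\"uller distance. Quadratic differentials are holomorphic and have finite area.

\subsection*{Measured foliations and extremal length}
Each non-zero measured foliation in $\mf(S)$ is a finite sum of pairwise non-proportional terms, each of which is a weighted simple closed curve or an ergodic transverse measure on a minimal component. It is \emph{indecomposable} if there is only one term, and \emph{decomposable} otherwise. A quadratic differential is \emph{Jenkins--Strebel} if its horizontal foliation has no minimal component.

For $G\in\mf(S)$ and $X\in\teich(S)$, there is a unique quadratic differential $q_G$ on $X$ with horizontal foliation $G$, and it depends continuously on $(G,X)$ \cite{HM}. Its area is the \emph{extremal length} $\ext(G,X)$. We have $\ext(G,Z)\leq e^{2d(X,Z)}\ext(G,X)$ \cite{Kerckhoff} and
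\begin{equation}\label{eq:dual}
\ext(G,X)=\sup_{G'\neq0}\frac{i(G,G')^2}{\ext(G',X)},
\end{equation}
where $i(\cdot,\cdot)$ is the geometric intersection number \cite{GM}. \emph{Gardiner's formula} \cite{Gardiner} states that the derivative of $\ext(G,\cdot)$ in the direction of a Beltrami differential $\mu$ is $2\re\int\mu\,q_G$.

\subsection*{Teichm\"uller disks}
We write points of the upper half-plane $\HH$ as $\tau=t+is$. Given a non-zero quadratic differential $q$ on $X$ with natural coordinates $x+iy$, let $X_\tau$ be the marked surface with coordinates $x+\tau y$. Thus $X_i=X$, the horocycle is $t\mapsto X_{t+i}$, and $F=|dy|$. The map $\tau\mapsto X_\tau$ is isometric for the hyperbolic metric of curvature $-4$, so for fixed $s$ we have
\begin{equation}\label{eq:distance}
d(X_{is},X_{t+i})=\log|t|-\tfrac12\log s+o(1)\qquad\text{as }t\to\pm\infty.
\end{equation}

\subsection*{The two compactifications}
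A sequence $(Z_n)$ in $\teich(S)$ converges in the \emph{horofunction compactification} if the functions $d(\cdot,Z_n)-d(X,Z_n)$ converge. This is equivalent to convergence in the Gardiner--Masur compactification, and also to the locally uniform convergence of $e^{-d(X,Z_n)}\ext^{1/2}(\cdot,Z_n)$ to a function $\calE$ on $\mf(S)$. The limiting horofunction is then
\[
Z\mapsto\log\sup_{G\neq0}\frac{\calE(G)}{\ext^{1/2}(G,Z)}.
\]
See \cite{Miyachi}, \cite{LiuSu} and \cite[Section 6]{Walsh}. By \eqref{eq:distance}, if the horocycle converges as $t\to+\infty$, then
\begin{equation}\label{eq:limit}
\lim_{t\to+\infty}t^{-2}\ext(G,X_{t+i})\quad\text{exists for every }G\in\mf(S).
\end{equation}

\subsection*{Translation surfaces}
By a \emph{translation surface} we mean a closed Riemann surface $M$ of genus $g\geq2$, without marked points, with a non-zero holomorphic form $\omega=dx+i\,dy$. We write $\Sigma$ for the set of zeros of $\omega$, $2\pi k_p$ for the cone angle at $p\in\Sigma$, and $\omega_\tau=dx+\tau\,dy$ for the corresponding form on $M_\tau$. The class of $\omega$ in $H^1(M,\Sigma;\CC)$ provides local coordinates on the stratum of marked translation surfaces containing $M$.

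Every non-zero quadratic differential $(X,q)$ is covered by a translation surface. Indeed, by Selberg's lemma the compactification of $X$ has a finite regular cover which is ramified with index $4$ exactly over the zeros and punctures. Passing to a further cover of degree at most two, we get a regular cover $M$ on which $q$ pulls back to a square $\omega^2$, and $\Sigma$ is the full preimage of the zeros and punctures. We call $M$ a \emph{translation cover}. Quadratic differentials on $X$ pull back to holomorphic ones on $M$, so lifting a foliation from $X_\tau$ to $M_\tau$ multiplies its extremal length by the degree (compare \cite[Section 5]{FB}).

We call $M$ \emph{horizontally periodic} if $\omega^2$ is Jenkins--Strebel. In that case we denote its open cylinders by $C_j$, their core curves (oriented to the right) by $\alpha_j$, and their circumferences, heights and moduli by $\ell_j$, $w_j$ and $m_j=w_j/\ell_j$. Let $\alpha_j^*\in H^1(M,\Sigma;\RR)$ count signed upward crossings of $\alpha_j$. The group $H_1(M,\Sigma)$ is generated by the horizontal saddle connections together with one saddle connection across each cylinder. Hence the $\alpha_j^*$ form a basis of the space of classes that vanish on all horizontal saddle connections.

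\subsection*{The Hodge norm}
For $v\in H^1(M;\RR)$, let $\|v\|_\tau$ be the least $L^2$ norm on $M_\tau$ of a closed form representing $v$. Then $\|v\|_\tau^2=\int v\wedge *_\tau v$, where $*_\tau$ is the Hodge star, and this is the area of the holomorphic form whose imaginary part represents $v$. If a closed form $\theta$ defines a measured foliation $|\theta|$, then
\begin{equation}\label{eq:hodge}
\ext(|\theta|,M_\tau)\geq\|\theta\|_\tau^2.
\end{equation}
To see this, apply \eqref{eq:dual} to the foliation $G'$ defined by the harmonic form in the class $*_\tau[\theta]$, and recall that geometric intersection dominates algebraic intersection.

\subsection*{Three facts about strata}
In the following statements, $M$ is a translation surface of area one.

\begin{thm}[Minsky--Weiss, Smillie--Weiss]\label{thm:SW}
There are times $t_n\to+\infty$ such that $h_{t_n}M$ converges in its stratum to a horizontally periodic surface.
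\end{thm}

Indeed, the set of forward accumulation points of the orbit is non-empty by \cite[Theorem 6.3]{MW}. It is closed and invariant, and every horocycle orbit closure contains a horizontally periodic surface \cite[Corollary 6]{SW}.

\begin{thm}[Vorobets]\label{thm:V}
For each $a>0$ there are $L,a'>0$, depending only on $a$ and the genus, such that every measurable subset of $M$ of area at least $a$ meets some cylinder of circumference at most $L$ in a set of area at least $a'$.
\end{thm}

Here cylinders may have any direction. This follows from \cite[Theorem 1.4]{Vorobets}, which provides disjoint cylinders of bounded circumference whose union has area at least $1-a/2$. There are at most $3g-3$ of them.

\begin{thm}[Chaika--Eskin]\label{thm:CE}
There are $\xi\in\RR$ and $s_n\to0^+$ such that the surfaces $(M_{\xi+is_n},\,s_n^{-1/2}\omega_{\xi+is_n})$ converge to $(M,\omega)$ in the stratum.
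\end{thm}

Let $g_T=\operatorname{diag}(e^T,e^{-T})$. By \cite[Theorem 1.1]{CE}, which builds on \cite{EM,EMM}, for almost every rotation $r$ the ray $g_T\,rM$ equidistributes with respect to a measure whose support is $\overline{\mathrm{SL}(2,\RR)M}$. In particular, this ray accumulates at $M$. Take such an $r$ close to the identity and write $r=l\,g_{T_0}h_\xi$ with $l$ lower triangular and unipotent. Since $g_T\,l\,g_{-T}$ tends to the identity, the ray $g_T\,h_\xi M$ also accumulates at $M$, which is the statement above.

\section{Convergence for indecomposable foliations}

The following argument squeezes the accumulation points of the horocycle between two horofunctions. The idea is taken from \cite{Azemar}.

\begin{prop}\label{prop:converges}
Suppose that $q$ has area one and that $F$ is indecomposable. Then $X_{t+i}$ converges to the horofunction $\frac12\log\ext(F,\cdot)$ as $t\to\pm\infty$.
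\end{prop}

\begin{proof}
Fix $Z\in\teich(S)$ and let $\Delta(t)=d(Z,X_{t+i})-d(X,X_{t+i})$. The foliation $V_t=|dx+t\,dy|$ has extremal length one on $X_{t+i}$, so that $e^{2d(Z,X_{t+i})}\geq\ext(V_t,Z)$. Since $V_t/|t|\to F$, equation \eqref{eq:distance} gives $\liminf\Delta(t)\geq\frac12\log\ext(F,Z)$.

The triangle inequality and \eqref{eq:distance} also give
\[
\limsup\Delta(t)\leq d(Z,X_{is})-d(X,X_{is})
\]
for every $s\geq1$. Because $F$ is indecomposable, Walsh's formula \cite[Corollary 1]{Walsh} says that the limit of the ray $X_{is}$ as $s\to\infty$ is given by $\calE=i(F,\cdot)$. By \eqref{eq:dual}, the right-hand side thus tends to $\frac12\log\ext(F,Z)$.
\end{proof}

\section{Reduction to multicurves}\label{sec:reduction}

In this section we deduce both theorems from the next proposition, whose proof is given in Sections \ref{sec:variation} and \ref{sec:periods}.

\begin{prop}\label{prop:key}
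Let $M$ be a horizontally periodic translation surface, let $c_j$ be real numbers, not all zero, such that $\sum c_jw_j\ell_j=0$, and let
\[
G_\eps=\sum_j(1+\eps c_j)\,w_j\,\alpha_j.
\]
Then $t\mapsto\ext(G_\eps,M_{t+i})$ is non-constant for every sufficiently small $\eps\neq0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:oscillate}]
Choose a non-zero function of mean zero on $X$ which is constant on each cylinder of $q$, and pull it back to a translation cover to define the $c_j$. Then $G_\eps$ is the lift of a weighted sum of core curves of $q$, and Proposition \ref{prop:key} applies.
\end{proof}

For multicurves, divergence now follows by the method of \cite[Section 3]{FB}, in the form given in \cite[Lemmas 3.2 and 3.3]{AFB}.

\begin{prop}\label{prop:JS}
If $q$ is Jenkins--Strebel with at least two cylinders, then its horocycle does not converge as $t\to+\infty$.
\end{prop}

\begin{proof}
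Let $\alpha_j$ and $m_j$ be the core curves and moduli. Choose $t_n\to+\infty$ such that each $t_nm_j$ is within $o(1)$ of an integer $N_{j,n}$, and let $\phi_n$ twist $N_{j,n}$ times about each $\alpha_j$. Then $X_{t+t_n+i}\cdot\phi_n^{-1}\to X_{t+i}$ for every $t$. Ivanov's inequality (see \cite[Lemma 3.2]{FB}), which extends to measured foliations by continuity, shows that $\phi_n(G)/t_n\to\sum m_j\,i(G,\alpha_j)\,\alpha_j$ for every $G\in\mf(S)$. Therefore
\[
\lim_{n\to\infty}t_n^{-2}\ext(G,X_{t+t_n+i})=\ext\Big(\sum_j m_j\,i(G,\alpha_j)\,\alpha_j,\;X_{t+i}\Big).
\]
If the horocycle converges, then the left-hand side is independent of $t$ by \eqref{eq:limit}. Since the numbers $i(G,\alpha_j)\geq0$ can be prescribed freely, this contradicts Theorem \ref{thm:oscillate}.
\end{proof}

When $F$ has a minimal component, we will pass to a horizontally periodic limit using Theorem \ref{thm:SW}. The danger is that the ergodic components of $F$ become indistinguishable in that limit, and the next lemma serves to exclude this.

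Let $\beta=\beta_1\,dx+\beta_2\,dy$ be a smooth closed form which vanishes near $\Sigma$, on a translation surface $M$ of area one. By the mean ergodic theorem, the averages of $\beta_1$ along the horizontal flow converge in $L^2$ to a bounded invariant function $\bar\beta$.

\begin{lem}\label{lem:growth}
If $\bar\beta$ is non-zero on a set of positive area disjoint from the horizontal cylinders, then $\limsup_{t\to+\infty}\|\beta\|_{t+i}/t>0$.
\end{lem}

\begin{proof}
Choose $c>0$ and a set $Z_0$ of positive area, disjoint from the horizontal cylinders, on which $|\bar\beta|\geq c$. We first construct cylinders $A_n$ whose core curves $\gamma_n$ have holonomy $(x_n,y_n)$ such that
\begin{equation}\label{eq:cylinders}
\inf_n\area(A_n\cap Z_0)>0,\quad |x_n|\to\infty,\quad \sup_n|x_ny_n|<\infty,\quad -\frac{x_n}{y_n}\to+\infty.
\end{equation}

In the flat metric of area one on $M_\tau$, a cylinder with holonomy $(x,y)$ has circumference $|x+\tau y|/\sqrt s$. Theorem \ref{thm:V}, applied to $Z_0$ on $M_{in}$, gives a cylinder $A_n'$ with $\area(A'_n\cap Z_0)\geq a'$, $|x_n'|\leq L\sqrt n$ and $0<|y_n'|\leq L/\sqrt n$. Put $R_n=(y_n')^{-2}$, which tends to infinity. On $M_{iR_n}$, the circumference of $A_n'$ lies between $1$ and $\sqrt{1+L^4}$, so its height is bounded below. Hence there is a $\lambda>0$, independent of $n$, such that every cylinder meeting $A_n'$ has circumference at least $\lambda$ on $M_{iR_n}$.

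Now apply Theorem \ref{thm:V} to $A_n'\cap Z_0$ on $M_{R_n(1+i\delta)}$, where $\delta>0$. We get cylinders $A_n$ satisfying the first condition in \eqref{eq:cylinders}, with a bound $L'$ on the circumference that depends on neither $n$ nor $\delta$. The numbers $\tilde x=x_n/\sqrt{R_n}$ and $\tilde y=y_n\sqrt{R_n}$ satisfy
\[
|\tilde x+\tilde y|\leq L'\sqrt\delta,\qquad|\tilde y|\leq L'/\sqrt\delta,\qquad\tilde x^2+\tilde y^2\geq\lambda^2.
\]
Fix $\delta$ so that $L'\sqrt\delta\leq\lambda/10$. Then $\tilde x$ and $\tilde y$ have opposite signs and are bounded away from zero and infinity. This proves \eqref{eq:cylinders}.

Next we show that $\bar\beta$ is nearly constant on $A_n$. Parametrize $A_n$ by $\RR/\ZZ\times(0,1)$ via $(r,w)\mapsto r(x_n,y_n)+w(0,W_n)$, where $W_n=\area(A_n)/|x_n|\to0$. The Jacobian is bounded below. Let $f_n(r,w)$ be the pull-back of $\bar\beta$, and let $\bar f_n(r)$ be its average over $w$. The vertical flow acts continuously on $L^1(M)$, so $\|f_n-\bar f_n\|_1\to0$. Moreover, $f_n$ is constant along lines of slope $-y_n/W_n$, and by \eqref{eq:cylinders} these slopes are bounded in absolute value by some $K$. It follows that
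\[
\|\bar f_n(\cdot+r)-\bar f_n\|_1\leq4\|f_n-\bar f_n\|_1\qquad\text{whenever }|r|\leq 1/(2K).
\]
Iterating a bounded number of times and averaging over $r\in\RR/\ZZ$, we find that $f_n$ is within $o(1)$ of its mean in $L^1$. As $|f_n|\geq c$ on a set of definite measure, the mean of $\bar\beta$ over $A_n$ has absolute value at least $c-o(1)$.

The horizontal flow for time $T$ moves at most an area $2T|y_n|$ out of $A_n$, and $y_n\to0$. Thus $\int_{A_n}\beta_1$ changes by $o(1)$ if $\beta_1$ is replaced by its horizontal average over any fixed time. Letting that time grow gives $\int_{A_n}(\beta_1-\bar\beta)\to0$. Since $\beta$ is closed, $x_n^{-1}\int_{\gamma_n}\beta$ is the mean of $\beta_1+\beta_2\,y_n/x_n$ over $A_n$, so $|\int_{\gamma_n}\beta|\geq(c-o(1))|x_n|$.

Finally, at time $t_n=-x_n/y_n$ the cylinder $A_n$ has modulus $\area(A_n)/y_n^2$. The Cauchy--Schwarz inequality on this cylinder yields
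\[
\|\beta\|_{t_n+i}^2\geq\frac{\area(A_n)}{y_n^2}\Big(\int_{\gamma_n}\beta\Big)^2\geq(c-o(1))^2\area(A_n)\,t_n^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:minimal}
If $F$ is decomposable and has a minimal component, then the horocycle does not converge as $t\to+\infty$.
\end{prop}

\begin{proof}
Let $M$ be a translation cover, scaled to have area one. By hypothesis, there is a measurable set $Z\subset M$ with $0<\area(Z)<1$ which lies in the union of the minimal components and is invariant under the horizontal flow and the deck group. The bounded form $(\mathbf 1_Z-\area(Z))\,dy$ is closed. Its class $v\in H^1(M;\RR)$ is non-zero, because a Lipschitz primitive would be constant along leaves, hence on each minimal component, whereas the form vanishes nowhere.

The class $v$ has zero intersection with $[dx]$ and $[dy]$, and so does $*_iv$. Represent $*_iv$ by a smooth closed form $\beta$ vanishing near $\Sigma$. After averaging, each deck transformation multiplies $\beta$ by the same sign as $\omega$. For small $\eps$, the measured foliation
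\[
V_\eps=|dx+\eps\beta|
\]
is then the lift of a measured foliation on $X$. We have $\int_Z\bar\beta=\int_Z\beta_1=\pm\|v\|_i^2\neq0$, so Lemma \ref{lem:growth} applies. Moreover, $[\beta]$ is orthogonal to $[dx]$ for the Hodge inner product on every $M_\tau$, so \eqref{eq:hodge} gives
\[
\ext(V_\eps,M_{t+i})\geq1+t^2+\eps^2\|\beta\|_{t+i}^2.
\]
Suppose that the horocycle converges. By \eqref{eq:limit} and Lemma \ref{lem:growth},
\begin{equation}\label{eq:bigger}
E(\eps):=\lim_{t\to+\infty}t^{-2}\ext(V_\eps,M_{t+i})>1\qquad\text{for all small }\eps\neq0.
\end{equation}

Take $t_n$ from Theorem \ref{thm:SW}, and change the markings so that $\omega_{t_n+i}$ converges to a marked horizontally periodic surface $(M',\omega')$. Write $dx_n=dx+t_n\,dy$ and $B_n=-[\beta]/t_n\in H^1(M,\Sigma;\RR)$. Each saddle connection $\sigma$ of $M'$ persists on $M_{t_n+i}$ for large $n$. Since $\beta=\beta_1\,dx_n+(\beta_2-t_n\beta_1)\,dy$, we get
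\[
|B_n(\sigma)|\leq\|\beta_1\|_\infty\Big|\int_\sigma dy\Big|+O(1/t_n).
\]
Along a subsequence, $B_n$ thus converges to a class which vanishes on the horizontal saddle connections of $M'$. Write this class as $B=\sum c_jw_j\alpha_j^*$ in terms of the cylinders of $M'$. Then $\sum c_jw_j\ell_j=0$, because $\int dx_n\wedge\beta=0$. Define $G_\eps$ on $M'$ as in Proposition \ref{prop:key}.

We claim that $V_\eps/t_n\to G_\eps$ in the new markings if $\eps$ is small. The closed form
\[
\omega_{n,\eps}=dx_n-i\,(dx+\eps\beta)/t_n
\]
has area element $(1+\eps\beta_1-\eps\beta_2/t_n)\,dx\wedge dy>0$ and is a linear image of $\omega$ near $\Sigma$. It therefore defines a point of the marked stratum, which depends continuously on $\eps$ and has horizontal foliation $V_\eps/t_n$. We have $\omega_{n,0}\to\omega'$ and $[\omega_{n,\eps}]=[\omega_{n,0}]+i\eps B_n$. By uniqueness of path lifting, for $|\eps|$ below a fixed bound and $n$ large, $\omega_{n,\eps}$ stays in one period chart around $\omega'$. So it converges to the point of that chart with periods $[\omega']+i\eps B$. This point is obtained from $M'$ by multiplying the height of each $C_j$ by $1+\eps c_j$, which proves the claim.

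By continuity of extremal length,
\[
\ext(G_\eps,M'_{t+i})=\lim_{n\to\infty}t_n^{-2}\ext(V_\eps,M_{t_n+t+i})=E(\eps)
\]
for all $t\in\RR$ and all small $\eps$. Proposition \ref{prop:key} forces all the $c_j$ to vanish. But then $E(\eps)=\area(M')=1$, contrary to \eqref{eq:bigger}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:converges}, \ref{prop:JS} and \ref{prop:minimal}. Divergence as $t\to-\infty$ follows by applying the last two to the mirror image of $(X,q)$.
\end{proof}

\section{Varying the heights of the cylinders}\label{sec:variation}

For the rest of the paper, $M$ and $G_\eps$ are as in Proposition \ref{prop:key}, and $M$ has area one. We argue by contradiction and assume that
\begin{equation}\label{eq:assumption}
t\mapsto\ext(G_{\eps_n},M_{t+i})\text{ is constant for each term of a sequence }0\neq\eps_n\to0.
\end{equation}
The class $B=\sum c_jw_j\alpha_j^*$ is non-zero in $H^1(M,\Sigma;\RR)$. We associate to it a vector $\rho\in\RR^\Sigma$ with zero sum, distinguishing two cases.
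\begin{itemize}
\item In the \emph{absolute case}, $B$ is non-zero in $H^1(M;\RR)$, and we put $\rho=0$.
\item In the \emph{relative case}, $B$ vanishes in $H^1(M;\RR)$. Then there is a non-constant function $f$ on $\Sigma$ such that $B(\sigma)=f(p')-f(p)$ for every path $\sigma$ from $p$ to $p'$. We normalize it by $\sum k_pf(p)=0$ and put $\rho_p=k_pf(p)$.
\end{itemize}
Let $\eta_\tau$ be the unique meromorphic form on $M_\tau$ which has at most simple poles, all in $\Sigma$, whose period around each $p\in\Sigma$ is $\rho_p$, and which satisfies $\im\int_\gamma\eta_\tau=B(\gamma)$ for every closed curve $\gamma$. It is non-zero in both cases.

We will show that $\eta_\tau$ is the direction in which $\sqrt{q_{G_\eps}}$ moves away from $\omega_\tau$. The difficulty is that the zeros of $\omega_\tau^2$ split, which calls for a local analysis in the spirit of \cite{HM}. Logarithmic terms like the one below also underlie the non-smoothness of extremal length found in \cite{Azemar}.

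\begin{lem}\label{lem:local}
Let $k\geq2$ and $\nu_n\to0^+$, and let $Q_n$ be holomorphic functions such that $(Q_n-z^{2k-2})/\nu_n\to\psi$ uniformly on a neighborhood of the closed unit disk. Suppose that there are continuous functions $u_n$ on the disk, vanishing at the zeros of $Q_n$, such that each local branch of $\im(\sqrt{Q_n}\,dz)$ has a primitive $U_n$ with $|U_n|=u_n$.

Then $\eta=\psi\,dz/(2z^{k-1})$ has at most a simple pole at $0$, and its period $\varrho$ around $0$ is real. For the branch of $\sqrt{Q_n}$ close to $z^{k-1}$, the mean $\mu_n$ of $U_n$ over the unit circle satisfies
\[
\mu_n=\Big(\frac{\varrho}{2\pi k}+o(1)\Big)\,\nu_n\log\nu_n.
\]
\end{lem}

\begin{proof}
The primitive $U_n$ is determined by the branch. Hence $\sqrt{Q_n}\,dz$ has a real period along every loop on which it is single-valued, and in particular $\varrho$ is real.

For large $n$, the function $Q_n$ has $2k-2$ zeros in the disk. It is the product of the monic polynomial with these zeros and a function tending uniformly to $1$. Let $R_n\to0$ be the largest modulus of a zero. We claim that $R_n^k=O(\nu_n)$.

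If not, then along a subsequence $\nu_n=o(R_n^k)$, and $Q_n(R_nz)/R_n^{2k-2}$ converges to a monic polynomial $P$ of degree $2k-2$ with a root on the unit circle. For $j<2k-2$, the coefficient of $z^j$ in the rescaled function is $O(\nu_nR_n^{j-2k+2})$, which tends to zero if $j\geq k-2$. So $\tilde P=(2k-2)P-zP'$ is a non-zero polynomial of degree at most $k-3$. It vanishes to order at least $m-1$ at each root of $P$ of multiplicity $m$. Therefore the form
\[
\frac{\tilde P\,dz}{\sqrt P}=2k\sqrt P\,dz-2\,d\big(z\sqrt P\big)
\]
is holomorphic on the compact Riemann surface of $\sqrt P$. The right-hand side has real periods, since those of $\sqrt P\,dz$ are limits of real numbers. A holomorphic form with real periods vanishes, so this is a contradiction and the claim holds.

Choose $C$ so that $r_n=C\nu_n^{1/k}>2R_n$. On $|z|\leq r_n$ we have $|\sqrt{Q_n}|=O(r_n^{k-1})$, and hence $u_n=O(\nu_n)$. On the annulus $r_n\leq|z|\leq1$, the function $\sqrt{Q_n}$ is single-valued. Its Laurent coefficient of $z^{-j}$ is $O(r_n^{k-1+j})$, which is $o(\nu_n)$ for $j\geq2$. As $(\sqrt{Q_n}-z^{k-1})\,dz/\nu_n\to\eta$ on the unit circle, the pole of $\eta$ is at most simple.

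Finally, the mean of $U_n$ over $|z|=r_n$ is $\mu_n-\frac{\varrho_n}{2\pi}\log r_n$, where $\varrho_n=(\varrho+o(1))\nu_n$ is the period of $\sqrt{Q_n}\,dz$ around the annulus. This mean is $O(\nu_n)$, which gives the formula for $\mu_n$.
\end{proof}

Fix a smooth function $\chi\geq0$ with compact support in $\bigcup C_j$, which on each $C_j$ depends only on the height and has mean one. For small $\zeta\in\CC$, the form $\omega_\tau+\zeta\chi\,dy$ defines the same marked translation surface as $\omega_{\tau+\zeta}$, through an identification that fixes the horizontal saddle connections pointwise. This lets us move in the Teichm\"uller disk without changing anything near $\Sigma$.

\begin{prop}\label{prop:variation}
Under assumption \eqref{eq:assumption}, we have
\[
\im\int_M\chi\,(\eta_\tau/\omega_\tau)^2\,dx\,dy=0\qquad\text{whenever }\im\tau=1.
\]
\end{prop}

\begin{proof}
Fix such a $\tau$ and abbreviate $\omega_\tau$ to $\omega$. Let $q_n$ be the differential on $M_\tau$ with horizontal foliation $G_{\eps_n}$, and let $\nu_n=\int|q_n-\omega^2|$, so that $\nu_n\to0^+$. Pass to a subsequence along which $(q_n-\omega^2)/\nu_n$ converges, and write the limit as $2\omega\eta$. Then $\eta\neq0$ is meromorphic with poles in $\Sigma$. Locally uniformly on $M\setminus\Sigma$, there are square roots
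\[
\omega_n=\sqrt{q_n}=\omega+\nu_n(\eta+o(1)).
\]
We first prove that $\eta$ is a real multiple of $\eta_\tau$.

The differential $q_n$ has cylinders $C_{j,n}$ of heights $(1+\eps_nc_j)w_j$. Their circumferences are bounded, and hence so are the lengths of all its horizontal trajectories. For large $n$, a trajectory meeting a given compact subset of $C_j$ thus stays in a slightly larger one, so it is closed and homotopic to $\alpha_j$. In other words, each compact subset of $C_j$ eventually lies in $C_{j,n}$.

Let $u_n$ be the distance to the critical graph of $q_n$ in the flat metric of $q_n$. Wherever $u_n$ is less than half the smallest height, each local branch of $\im\sqrt{q_n}$ has a primitive $U_n$ with $|U_n|=u_n$. For large $n$ this applies on small fixed flat disks $D_p$ around the points $p\in\Sigma$, and along the horizontal saddle connections of $\omega$. Identify $D_p$ with the unit disk so that $\omega$ is a positive multiple of $z^{k_p-1}dz$. By Lemma \ref{lem:local}, the form $\eta$ has at most simple poles, its periods $\varrho_p$ around them are real, and the mean of $U_n$ over $\partial D_p$ is
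\begin{equation}\label{eq:mean}
\mu_n(p)=\Big(\frac{\varrho_p}{2\pi k_p}+o(1)\Big)\,\nu_n\log\nu_n.
\end{equation}

Let $\sigma$ be a path from $p$ to $p'$ whose part outside the disks is an arc $\sigma'$ from $z\in\partial D_p$ to $z'\in\partial D_{p'}$. Then
\begin{equation}\label{eq:heights}
U_n(z)+\im\int_{\sigma'}\omega_n-U_n(z')=\im\int_\sigma\omega+\eps_nB(\sigma).
\end{equation}
Indeed, both sides define classes in $H^1(M,\Sigma;\RR)$, so it is enough to compare them on generators. For a horizontal saddle connection, $U_n$ continues along $\sigma'$ and both sides vanish. For a saddle connection crossing $C_j$ upward, $\sigma'$ lies in $C_{j,n}$ and both sides equal the height of that cylinder. From \eqref{eq:heights} we get
\begin{align}
\eps_nB(\gamma)&=\nu_n\Big(\im\int_\gamma\eta+o(1)\Big)&&\text{for closed curves }\gamma,\label{eq:closed}\\
\eps_nB(\sigma)&=\mu_n(p)-\mu_n(p')+O(\nu_n)&&\text{for paths }\sigma\text{ from }p\text{ to }p'.\label{eq:paths}
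\end{align}

In the absolute case, \eqref{eq:closed} shows that $\eps_n/\nu_n$ has a finite limit, and that the imaginary periods of $\eta$ are proportional to $B$. By \eqref{eq:mean} and \eqref{eq:paths}, the ratio $\varrho_p/k_p$ is independent of $p$. It is zero because $\sum\varrho_p=0$.

In the relative case, \eqref{eq:closed} shows that $\eta$ has real periods. By \eqref{eq:mean} and \eqref{eq:paths}, the quotient $\eps_n/(\nu_n\log\nu_n)$ has a finite limit, and $\varrho_p/k_p=\lambda f(p)+\lambda'$ for some real $\lambda$ and $\lambda'$. Our normalization of $f$ gives $\lambda'=0$.

In both cases $\eta$ is a real multiple of $\eta_\tau$, and the multiple is not zero.

The deformation $\omega+t\chi\,dy$ has infinitesimal Beltrami coefficient $i\chi/2$ in natural coordinates. So Gardiner's formula and \eqref{eq:assumption} give $\im\int\chi\,(\omega_n/\omega)^2\,dx\,dy=0$. We also have
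\[
\im\int\chi\,\frac{\omega_n}{\omega}\,dx\,dy=\sum_jw_j\im\int_{\alpha_j}\omega_n=0,
\]
as $\alpha_j$ is homotopic in $C_{j,n}$ to a closed trajectory. Therefore $\im\int\chi\,(\omega_n/\omega-1)^2\,dx\,dy=0$. Dividing by $\nu_n^2$ and letting $n\to\infty$ finishes the proof.
\end{proof}

\section{Period matrices along the Teichm\"uller disk}\label{sec:periods}

It remains to show that the conclusion of Proposition \ref{prop:variation} is impossible. We begin by rewriting it in terms of periods.

\subsection*{The period matrix}
Let $\rho\in\RR^\Sigma$ have zero sum. Put $I=\{1,\dots,g\}$ if $\rho=0$, and $I=\{0,\dots,g\}$ otherwise. Choose a canonical system of curves $a_1,b_1,\dots,a_g,b_g$ in $M\setminus\Sigma$. For $u\in\CC^I$, let $\eta_{u,\tau}$ be the form on $M_\tau$, with at most simple poles in $\Sigma$, whose period along $a_l$ is $u_l$ and whose period around $p$ is $u_0\rho_p$ (zero if $\rho=0$).

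If $\rho\neq0$, let $b_0=\sum\rho_p\sigma_p$, where $\sigma_p$ joins a fixed base point to $p$, avoids the canonical curves, and ends along a horizontal separatrix. We regularize integrals over $b_0$ by stopping at flat distance $\delta$ from $\Sigma$, discarding the multiple of $\log\delta$, and letting $\delta\to0$. The \emph{period matrix} $\Pi(\tau)$ is defined by
\[
(\Pi(\tau)u)_l=\int_{b_l}\eta_{u,\tau}\qquad(l\in I),
\]
and we write $Y=\im\Pi$. The same definition makes sense on nearby surfaces of the stratum, and the result varies continuously.

Riemann's bilinear relations (see \cite{Fay}) show that $\Pi$ is symmetric. For real $u$, they also give
\begin{equation}\label{eq:energy}
\frac i2\int\eta_{u,\tau}\wedge\overline{\eta_{u,\tau}}=u^TY(\tau)u+\kappa\,u_0^2\log\frac1\delta+o(1),\qquad\kappa=\sum_p\frac{\rho_p^2}{2\pi k_p},
\end{equation}
where the integral is over the complement of the flat $\delta$-neighborhood of $\Sigma$. The logarithmic term is absent if $\rho=0$. Moreover, $\Pi$ is holomorphic and satisfies Rauch's formula
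\begin{equation}\label{eq:rauch}
u^T\Pi'(\tau)u=\int_M\chi\,(\eta_{u,\tau}/\omega_\tau)^2\,dx\,dy.
\end{equation}
To check this in the present setting, realize $M_{\tau+\zeta}$ by $\omega_\tau+\zeta\chi\,dy$, and write $\eta_{u,\tau+\zeta}=\varphi_\zeta\cdot(\omega_\tau+\zeta\chi\,dy)$. The form $\eta_{u,\tau+\zeta}-\eta_{u,\tau}$ is smooth and closed, and its $a$-periods vanish. Pairing it with $\eta_{u,\tau}$ gives
\[
u^T\big(\Pi(\tau+\zeta)-\Pi(\tau)\big)u=\int\eta_{u,\tau}\wedge\eta_{u,\tau+\zeta}=\zeta\int\chi\,\varphi_0\,\varphi_\zeta\,dx\,dy,
\]
and \eqref{eq:rauch} follows on letting $\zeta\to0$.

We take the curves $a_l$ disjoint from all the $\alpha_j$. Then $\int_{\alpha_j}\eta_{u,\tau}$ is a linear form $L_j(u)$ with real coefficients, independent of $\tau$. Define a real matrix $D$ and a holomorphic matrix $P$ by
\[
(Du)_l=\sum_jm_j\,L_j(u)\,\alpha_j^*(b_l),\qquad P(\tau)=\Pi(\tau)-\tau D.
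\]
Choose $t_n\to\infty$ such that each $t_nm_j$ is within $o(1)$ of an integer $N_{j,n}$. Then $M_{\tau+t_n}$ converges to $M_\tau$ after undoing $N_{j,n}$ Dehn twists about each $\alpha_j$. One such twist adds $\alpha_j^*(b_l)L_j(u)$ to the period along $b_l$, so
\begin{equation}\label{eq:recurrent}
P(\tau+t_n)\to P(\tau)\qquad\text{for every }\tau\in\HH.
\end{equation}
In particular, $D=\lim\Pi(\tau+t_n)/t_n$ is symmetric.

We will use the following elementary remarks. Let $e\neq0$ be a real vector and let $A$ be a real symmetric matrix which is positive definite on $e^\perp$. The minimum
\[
H(A)=\min\{u^TAu: u\text{ real},\ e\cdot u=1\}
\]
is attained at a unique $u$, which satisfies $Au=H(A)e$. Splitting the space as $\RR u\oplus e^\perp$ shows that $H(A)$ is the only root of $h\mapsto\det(A-h\,ee^T)$.

\begin{lem}\label{lem:max}
Let $A(\tau)$ be a real symmetric matrix whose entries are harmonic on $\HH$, with $A(i)$ positive definite on $e^\perp$, and let $u$ be the minimizer for $A(i)$. If $H(A(\tau))$ equals a constant $H_0$ near $i$, then $A(\tau)u=H_0e$ for all $\tau\in\HH$.
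\end{lem}

\begin{proof}
The harmonic function $u^TA(\tau)u$ has a local minimum at $i$, so it is constant. Thus $u$ is the minimizer for all $\tau$ near $i$. The identity holds there, and hence everywhere by analyticity.
\end{proof}

\subsection*{Zooming in at the boundary}
Fix $\xi$ and $s_n$ as in Theorem \ref{thm:CE}, and let $M^{(n)}$ be $M_{\xi+is_n}$ rescaled to area one. Note that $M^{(n)}_\tau$ is a rescaling of $M_{\xi+s_n\tau}$. Since $M^{(n)}\to M$, there are piecewise affine homeomorphisms $\phi_n:M\to M^{(n)}$ whose derivatives tend to the identity. Passing to a subsequence, we assume that they all induce the same permutation $\pi$ of $\Sigma$.

Let $\calK$ be the field of germs of meromorphic functions at $\xi\in\CC$. We regard linear relations over $\calK$ between functions on $\HH$ as identities on a small half-disk centered at $\xi$. The minors of a matrix are taken in all sizes, including the empty minor $1$.

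\begin{lem}\label{lem:independent}
Let $f_1,\dots,f_r$ be a basis of the complex vector space spanned by the minors of $P$. Then $f_1,\dots,f_r$ are linearly independent over $\calK$.
\end{lem}

\begin{proof}
They are independent over $\CC(\tau)$. Indeed, take a relation with polynomial coefficients of maximal degree $m$, evaluate it at $\tau+t_n$ and divide by $t_n^m$. By \eqref{eq:recurrent}, the limit is a non-trivial relation over $\CC$.

Let $\calW_\rho$ be the complex span of the minors of $\Pi$. Let $r(\rho)$ and $r_\calK(\rho)$ be the dimensions of its spans over $\CC(\tau)$ and over $\calK$, so that $r_\calK(\rho)\leq r(\rho)$. The minors of $P$ and of $\Pi=P+\tau D$ have the same span over $\CC(\tau)$. So we must prove that $r_\calK(\rho)=r(\rho)$. Since $\pi$ has finite order, it is enough to show that
\begin{equation}\label{eq:ranks}
r(\rho\circ\pi)\leq r_\calK(\rho)\qquad\text{for every }\rho.
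\end{equation}

Suppose that we change the canonical curves or the paths $\sigma_p$, or rescale the flat metric. Then the $2|I|$ periods $(u,\Pi u)$ of a form undergo an invertible linear substitution which does not depend on $\tau$. (Changing a separatrix or the scale adds a constant multiple of $u_0$ to the period along $b_0$.) Up to sign, the minors of $\Pi$ are the Pl\"ucker coordinates of its graph. Hence $\calW_\rho$ is only multiplied by a nowhere vanishing holomorphic function.

Now compute the period matrix of $M^{(n)}_\tau$ for $\rho$ using the curves and paths transported by $\phi_n$, with the ends of the paths adjusted slightly to be horizontal. By continuity, it converges to the period matrix of $M_\tau$ for $\rho\circ\pi$. Consequently, there are nowhere vanishing functions $J_n$ such that every $\psi\in\calW_{\rho\circ\pi}$ is a pointwise limit
\[
\psi(\tau)=\lim_{n\to\infty}J_n(\tau)\,\psi_n(\xi+s_n\tau)\qquad\text{with }\psi_n\in\calW_\rho.
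\]

Let $m=r_\calK(\rho)$, let $\psi_0,\dots,\psi_m\in\calW_{\rho\circ\pi}$, and choose such approximations $\psi_{l,n}$. For each $n$ there is a non-trivial relation $\sum_l\lambda_{l,n}\psi_{l,n}=0$ over $\calK$. By Cramer's rule, each $\lambda_{l,n}$ may be taken to be zero or, up to sign, a minor of the matrix of coordinates of the $\psi_{l,n}$ in a fixed $\calK$-basis. As $\calW_\rho$ is finite-dimensional over $\CC$, all the $\lambda_{l,n}$ then lie in one finite-dimensional complex subspace of $\calK$.

This subspace has a basis of germs $e_j(\tau)=(\tau-\xi)^{d_j}(1+O(\tau-\xi))$ with distinct integers $d_j$, and
\[
s_n^{-d_j}e_j(\xi+s_n\tau)\to\tau^{d_j}.
\]
Expand the $\lambda_{l,n}$ in the basis $s_n^{-d_j}e_j$, and scale the $n$-th relation so that its largest coefficient has modulus one. Evaluate it at $\xi+s_n\tau$, multiply by $J_n(\tau)$, and pass to a convergent subsequence. The limit is a non-trivial relation between $\psi_0,\dots,\psi_m$ whose coefficients are Laurent polynomials. This proves \eqref{eq:ranks}.
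\end{proof}

The next lemma is a second consequence of recurrence. The space $\calF$ in its proof is the analogue, for a single disk, of the Forni subspace of \cite{AEM}. Note that $\alpha_j^*$ is represented by $\mathbf 1_{C_j}\,dy/w_j$, so
\begin{equation}\label{eq:decay}
\|\alpha_j^*\|_{t+is}^2\leq\frac1{s\,m_j}.
\end{equation}

\begin{lem}\label{lem:slow}
Let $v\neq0$ lie in the span of the $\alpha_j^*$ in $H^1(M;\RR)$. Then there is a $\tau\in\HH$ such that $\|v\|_{\xi+s_n\tau}/\|v\|_{\xi+s_ni}$ does not tend to $1$.
\end{lem}

\begin{proof}
Let $\calF$ be the subspace of classes $c$ for which $*_\tau c$ is independent of $\tau$. It is invariant under $*_i$, and its elements have constant norm. Conversely, suppose that $c\neq0$ has constant norm. Take a real symplectic basis of homology such that $c$ vanishes on the $a$-cycles. Let $e$ be the vector of its values on the $b$-cycles, and let $\Omega(\tau)$ be the usual period matrix. Then $\|c\|_\tau^{-2}=H(\im\Omega(\tau))$, so Lemma \ref{lem:max} gives a real vector $u$ with $\im\Omega(\tau)u=H_0e$ for all $\tau$. Thus $\Omega(\tau)u$ is constant. The holomorphic form with $a$-periods $u$ then has a constant class, with imaginary part $H_0c$, and so $c\in\calF$.

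For $c\in\calF$ we have $|\int v\wedge c|\leq\|v\|_{is}\|c\|_{is}$, which tends to zero as $s\to\infty$ by \eqref{eq:decay}. So $v$ has zero intersection with $\calF$.

The maps $\phi_n^*$ preserve intersections. For each $\tau$, they satisfy $\|\phi_n^*c\|_\tau=(1+o(1))\|c\|_{\xi+s_n\tau}$ uniformly in $c$. Along a subsequence, their restrictions to $\calF$ therefore converge to an isometry from $\calF$ into itself, which must be onto. If the lemma were false, then a subsequence of $\phi_n^*v/\|v\|_{\xi+s_ni}$ would converge to a class $v'$ of constant norm one having zero intersection with $\calF$. But then $v'$ and $*_iv'$ belong to $\calF$, and $\int v'\wedge*_iv'=1$.
\end{proof}

\subsection*{The contradiction}
We now have everything needed to finish.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Assume \eqref{eq:assumption}, and let $\rho$ be the vector defined in Section \ref{sec:variation}. Put $e=(B(b_l))_{l\in I}$ in the absolute case, and $e=(1,0,\dots,0)$ in the relative case. By \eqref{eq:energy}, $Y(\tau)$ is positive definite on $e^\perp$, and on the whole space in the absolute case. Write $H(\tau)=H(Y(\tau))$ and let $u(\tau)$ be the minimizer.

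Since $Y(\tau)u(\tau)=H(\tau)e$ and $B(a_l)=0$, the form $\eta_{u(\tau),\tau}$ is a real multiple of $\eta_\tau$. By \eqref{eq:rauch} and Proposition \ref{prop:variation}, we get $\partial_tH=\im\big(u(\tau)^T\Pi'(\tau)u(\tau)\big)=0$ on the line $\im\tau=1$. So $H$ equals a constant $H_0$ on that line, where consequently $\det(Y-H_0ee^T)=0$.

Consider the function
\[
\Psi(\tau',\tau)=\det\Big(P(\tau')-\overline{P(\bar\tau+2i)}+2i\,(D-H_0ee^T)\Big),
\]
which is holomorphic for $\im\tau'>0$ and $\im\tau<2$. We have just seen that $\Psi(\tau,\tau)$ vanishes when $\im\tau=1$, hence on the whole strip $0<\im\tau<2$. Expanding the determinant gives $\Psi(\tau',\tau)=\sum_l\lambda_l(\tau)f_l(\tau')$, where the $f_l$ are as in Lemma \ref{lem:independent} and the $\lambda_l$ are holomorphic on $\im\tau<2$. In particular, the $\lambda_l$ define elements of $\calK$. By that lemma they all vanish, so $\Psi$ is identically zero.

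Evaluating at the pair $(\tau,\bar\tau+2i)$, we obtain
\[
\det\big(Y(\tau)+(1-s)D-H_0ee^T\big)=0\qquad\text{for all }\tau=t+is\in\HH.
\]
Thus Lemma \ref{lem:max} applies to $A=Y+(1-s)D$, and the vector $u=u(i)$ satisfies
\[
Y(\tau)u=H_0e+(s-1)Du\qquad\text{for all }\tau\in\HH.
\]
This has two consequences. First, $u^TY(\tau)u=K_0+sK_1$ for some constants $K_0$ and $K_1$. Second, the imaginary periods of $\eta_{u,\tau}$ form the class $v+sv_1\in H^1(M;\RR)$, where
\[
v_1=\sum_jm_jL_j(u)\,\alpha_j^*\qquad\text{and}\qquad v=H_0B-v_1.
\]
Both $v$ and $v_1$ lie in the span of the $\alpha_j^*$, and $\|sv_1\|_\tau=O(\sqrt s)$ by \eqref{eq:decay}.

\smallskip
\emph{The relative case.} The form $\eta_{u,\tau}-\eta_{u(\tau),\tau}$ is holomorphic with imaginary periods $v+sv_1$. Hence
\[
\|v+sv_1\|_\tau^2=(u-u(\tau))^TY(\tau)(u-u(\tau))=K_0+sK_1-H(\tau).
\]
By \eqref{eq:energy}, $H(\tau)$ is the finite part of the area of $\eta_\tau$, which does not depend on the choice of curves and paths. For fixed $\tau$, the corresponding quantity on $M^{(n)}_\tau$ stays bounded because $M^{(n)}\to M$. Lengths on $M_{\xi+s_n\tau}$ are $\sqrt{s_n}$ times those on $M^{(n)}_\tau$, so $H(\xi+s_n\tau)=\frac\kappa2\log s_n+O(1)$. It follows that
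\[
\|v\|^2_{\xi+s_n\tau}=\frac\kappa2\log\frac1{s_n}+O(1)\qquad\text{for every }\tau\in\HH.
\]
Since $\kappa>0$, this contradicts Lemma \ref{lem:slow}.

\smallskip
\emph{The absolute case.} Here $H_0>0$ and $\|v+sv_1\|_\tau^2=K_0+sK_1$, so $\|v\|^2_{\xi+s_n\tau}\to K_0$ for every $\tau$. Lemma \ref{lem:slow} forces $K_0=0$. The holomorphic function $u^T\Pi u$ then has imaginary part $sK_1$, and hence derivative $K_1$. Write $\eta_{u,i}=\varphi\,\omega$. The integral of $\varphi^2\,dx$ is the same over all horizontal circles of a given cylinder, so \eqref{eq:rauch} and \eqref{eq:energy} give
\[
\int_M\varphi^2\,dx\,dy=\int_M\chi\,\varphi^2\,dx\,dy=K_1=\int_M|\varphi|^2\,dx\,dy.
\]
The meromorphic function $\varphi$ is therefore real-valued, hence constant, and $H_0B=\varphi\,[dy]$ in $H^1(M;\RR)$. Intersecting with $[dx]$ yields $\varphi=H_0\sum c_jw_j\ell_j=0$. So $B$ vanishes in $H^1(M;\RR)$, contrary to the definition of the absolute case.
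\end{proof}

\section{Concluding remark}

The conjecture in \cite[Section 6]{FB} also concerns earthquakes, following Jiang and Su \cite[Section 6]{JiangSu}, and we have not addressed that half of it. Our argument depends on the fact that a horocycle lies in a Teichm\"uller disk, to which Theorem \ref{thm:CE} applies, and we do not know of a substitute for earthquake paths. It also remains to describe the limit set of a divergent horocycle.

\end{document}
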